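\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}

\begin{document}

\title{An elementary proof of the order theoretic characterization of spin factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemmens, Roelands and van Imhoff proved that a complete order unit space of dimension at least three with a strictly convex cone is a spin factor precisely when the interior of its cone carries a bijective antihomogeneous order-antimorphism $g$. We give a short, self-contained proof of this theorem. Intersecting two line segments expresses $g(x+y)$ as a linear combination of $g(x)$ and $g(y)$. Associativity of addition then forces the product of the upper and lower gauges to satisfy the parallelogram law, and the resulting quadratic form is the Lorentz form of the spin factor. No derivatives, metric geometry, states or Jordan structure theory are used.
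\end{abstract}

{\small {\bf Keywords:} Spin factors, order-antimorphisms, strictly convex cones, parallelogram law}

{\small {\bf Subject Classification:} Primary 17C65; Secondary 46B40}

\section{Introduction}

Let $(V,C,u)$ be an {\em order unit space}. Thus $V$ is a real vector space, $C\subseteq V$ is an Archimedean convex cone with $C\cap -C=\{0\}$, and every vector is dominated by a positive multiple of $u\in C$. Here $x\leq y$ means $y-x\in C$. We give $V$ the norm
\[
\|v\|_u:=\inf\{\lambda>0\colon -\lambda u\leq v\leq \lambda u\},
\]
and call the space {\em complete} if this norm is complete. The cone $C$ is closed, and its interior $C^\circ$ is the set of all order units, see \cite[Section 2]{LRW1}. In particular, $C^\circ+C\subseteq C^\circ$. The cone is {\em strictly convex} if the open line segment between any two linearly independent points of $\partial C$ lies in $C^\circ$.

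The model examples come from a real Hilbert space $(H,(\cdot\mid\cdot))$ with norm $\|\cdot\|_2$ and $\dim H\geq 2$. The {\em spin factor} over $H$ is the JB-algebra $H\oplus\R u$ with product and norm
\[
(a+\alpha u)\circ(b+\beta u):=\beta a+\alpha b+((a\mid b)+\alpha\beta)u,
\qquad \|a+\alpha u\|:=\|a\|_2+|\alpha|.
\]
We say that $(V,C,u)$ is a spin factor if $V$ has such a decomposition in which $C$ is the set of squares and the norm is $\|\cdot\|_u$.

By the theorem of Koecher \cite{Koe} and Vinberg \cite{Vin}, the cones of finite dimensional JB-algebras are the homogeneous self-dual cones. Following work of Kai \cite{Kai} on homogeneous cones, Walsh \cite{Wa} showed that in finite dimensions they can also be recognized by the existence of a single bijection $g\colon C^\circ\to C^\circ$ with two properties of the inverse map. It must be {\em antihomogeneous}, meaning that $g(\lambda x)=\lambda^{-1}g(x)$ for $\lambda>0$, and an {\em order-antimorphism}, meaning that $x\leq y$ is equivalent to $g(y)\leq g(x)$. The first infinite dimensional result of this kind is due to Lemmens, Roelands and van Imhoff, and the purpose of this paper is to give it an elementary proof.

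\begin{theorem}[{\cite[Theorem 1.1]{LRvI}}]\label{main}
Let $(V,C,u)$ be a complete order unit space such that $C$ is strictly convex and $\dim V\geq 3$. Then $(V,C,u)$ is a spin factor if and only if $C^\circ$ admits a bijective antihomogeneous order-antimorphism $g\colon C^\circ\to C^\circ$.
\end{theorem}

Let us compare the argument with the earlier ones. The proof in \cite{LRvI} differentiates $g$, applies a linearity theorem for homogeneous order-isomorphisms to the derivative, and builds a symmetry at each point. It goes on to prove that the cone is smooth, using the asymptotic geometry of Hilbert's metric, and obtains a bilinear form from Thompson geodesics and limits of states. Lemmens, Roelands and Wortel \cite{LRW2} later treated reflexive spaces by means of homogeneity and horofunctions. Roelands and Tiersma \cite{RT} then extended Walsh's theorem to all complete order unit spaces. They extend $g$ to semicontinuous affine functions on the state space, prove differentiability and Hua's identity, and construct a quadratic Jordan algebra. Their theorem gives Theorem \ref{main} once the JB-algebras with a strictly convex cone have been identified.

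We need none of these results. Let $\Delta(y/x)$ be the product of the optimal constants in $\alpha x\leq y\leq\beta x$. We show that $g(x+y)$ is a multiple of $g(x)+\Delta(y/x)g(y)$. Expanding $g(x+y+z)$ in three ways gives $\Delta(z/x)=\Delta(z/y)\Delta(y/x)$, and this identity makes $\Delta(\cdot/u)$ a quadratic form.

Several ingredients have a history. Lemma \ref{segments} is a case of the familiar principle that order-isomorphisms and antimorphisms preserve lines in extreme directions, see \cite{Ze,NS,AAS} and \cite[Section 2]{LRW2}. Proposition \ref{sum} is a coordinate-free form of the description of $g$ on 2-dimensional subcones in \cite[Section 2]{LRvI}, which was obtained there from unique geodesics and a classification of Thompson isometries. A formula for $g(x+y)$, namely Hua's identity, is also central in \cite{RT}. Comparing coefficients in a sum of three vectors is the classical device behind Ceva's theorem and the fundamental theorem of projective geometry; for the related fact that isometries of strictly convex Hilbert geometries are projective, see \cite{LRW1}. The polarization argument is that of Jordan and von Neumann \cite{JvN}, and the final splitting of $V$ parallels \cite[Section 4]{LRvI}. What we add is the direct passage from $g$ to the parallelogram law through the multiplicativity of $\Delta$.

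\section{Order-antimorphisms and line segments}

For $x\in C^\circ$ and $v\in V$ let
\[
m(v/x):=\max\{\alpha\in\R\colon \alpha x\leq v\}
\quad\mbox{and}\quad
M(v/x):=\min\{\beta\in\R\colon v\leq\beta x\}.
\]
These {\em gauges} exist because $x$ is an order unit and $C$ is closed. We have $m(v/x)\leq M(v/x)$, with equality only if $v\in\R x$, and $m(v/x)>0$ if $v\in C^\circ$. As the constants are optimal, $v-m(v/x)x$ and $M(v/x)x-v$ belong to $\partial C$. Put
\[
\Delta(v/x):=m(v/x)M(v/x).
\]
Replacing $v$ by $sv+tx$ applies the map $\lambda\mapsto s\lambda+t$ to both gauges, and interchanges them if $s<0$. Hence
\begin{equation}\label{poly}
\Delta((sv+tx)/x)=(s\,m(v/x)+t)(s\,M(v/x)+t)\mbox{\quad for all }s,t\in\R.
\end{equation}

In this section and the next we assume that $C$ is strictly convex and that $g\colon C^\circ\to C^\circ$ is a bijective antihomogeneous order-antimorphism. Note that $g^{-1}$ is then also such a map.

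\begin{lemma}\label{segments}
If $x,y\in C^\circ$ and $y-x\in\partial C$, then $g$ maps the line segment joining $x$ and $y$ into the line segment joining $g(x)$ and $g(y)$.
\end{lemma}
\begin{proof}
Let $p:=g(x)-g(y)\in C$. If $p\in C^\circ$, then $(1+\varepsilon)g(y)\leq g(x)$ for some $\varepsilon>0$. This gives $(1+\varepsilon)x\leq y$, so that $y-x\in C^\circ$, contrary to the assumption. Thus $p\in\partial C$.

A point $z$ of the first segment satisfies $x\leq z\leq y$, so $g(x)-g(z)$ and $g(z)-g(y)$ are elements of $C$ with sum $p$. As $p\in\partial C$, both lie in $\partial C$, and by strict convexity they are linearly dependent. They therefore lie on a common ray of $C$, and $g(z)=g(y)+tp$ for some $0\leq t\leq 1$.
\end{proof}

For independent $x$ and $y$ the point $x+y$ lies on two segments of this kind, which together determine its image.

\begin{proposition}\label{sum}
For all $x,y\in C^\circ$ the vector $g(x+y)$ is a positive multiple of $g(x)+\Delta(y/x)g(y)$.
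\end{proposition}
\begin{proof}
If $y$ is a multiple of $x$, then both vectors are positive multiples of $g(x)$. Otherwise $m:=m(y/x)$ and $M:=M(y/x)$ satisfy $0<m<M$, and $g(x)$ and $g(y)$ are linearly independent, since $g$ is injective and antihomogeneous.

Let $\lambda\in\{m,M\}$, and put $x':=(1+\lambda)x$ and $y':=(1+\lambda^{-1})y$. Then
\[
x+y=\frac{1}{1+\lambda}\,x'+\frac{\lambda}{1+\lambda}\,y'
\quad\mbox{and}\quad
y'-x'=(1+\lambda^{-1})(y-\lambda x)\in\partial C\cup-\partial C.
\]
By Lemma \ref{segments}, $g(x+y)$ is a convex combination of $g(x')=g(x)/(1+\lambda)$ and $g(y')=g(y)/(1+\lambda^{-1})$. In other words,
\[
g(x+y)=a\,g(x)+b\,g(y),\mbox{\quad where $a,b\geq 0$ and }(1+\lambda)a+(1+\lambda^{-1})b=1.
\]
By linear independence, $a$ and $b$ are the same for both values of $\lambda$. Subtracting the two linear equations gives $(M-m)a=(m^{-1}-M^{-1})b$, that is, $b=mMa$. As $a$ and $b$ are not both zero, $a>0$.
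\end{proof}

\section{The parallelogram law}

We now apply Proposition \ref{sum} to a sum of three vectors.

\begin{proposition}\label{mult}
For all $x,y,z\in C^\circ$ we have
\begin{equation}\label{chain}
\Delta(z/x)=\Delta(z/y)\Delta(y/x).
\end{equation}
\end{proposition}
\begin{proof}
Suppose first that $g(x)$, $g(y)$ and $g(z)$ are linearly independent. Applying Proposition \ref{sum} to $(x+y)+z$ and then to $x+y$, we get
\[
g(x+y+z)=a\,g(x)+b\,g(y)+c\,g(z)
\]
with $a,b,c>0$ and $b/a=\Delta(y/x)$. The coefficients are unique, so the groupings $(y+z)+x$ and $(x+z)+y$ give $c/b=\Delta(z/y)$ and $c/a=\Delta(z/x)$. This yields (\ref{chain}).

Now suppose that $g(x)$, $g(y)$ and $g(z)$ satisfy a nontrivial linear relation. Its coefficients take both signs, so one of the three vectors is a nonnegative combination of the other two. By antihomogeneity and Proposition \ref{sum}, applied to $g^{-1}$, the vectors $x$, $y$ and $z$ lie in a 2-dimensional subspace $W$. The closed cone $W\cap C$ has these vectors in its interior relative to $W$, and in suitable coordinates it is the positive quadrant. The gauges $m(y/x)$ and $M(y/x)$ are then the smaller and the larger of $y_1/x_1$ and $y_2/x_2$. So $\Delta(y/x)=y_1y_2/(x_1x_2)$, and likewise for the other two pairs. Again (\ref{chain}) follows.
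\end{proof}

The map $g$ plays no further role. Define $Q\colon V\to\R$ by
\[
Q(v):=\Delta(v/u).
\]
The gauges $m(\cdot/u)$ and $M(\cdot/u)$ are 1-Lipschitz for $\|\cdot\|_u$, so $Q$ is continuous.

\begin{proposition}\label{form}
The function $B(v,w):=\frac14(Q(v+w)-Q(v-w))$ is a continuous symmetric bilinear form on $V$, and $B(v,v)=Q(v)$ for all $v\in V$.
\end{proposition}
\begin{proof}
Suppose that $x$, $y$ and $x-y$ are in $C^\circ$. By (\ref{poly}),
\[
\Delta((x+y)/x)+\Delta((x-y)/x)=2+2\Delta(y/x).
\]
Multiplying by $\Delta(x/u)$ and using (\ref{chain}), we obtain
\begin{equation}\label{par}
Q(x+y)+Q(x-y)=2Q(x)+2Q(y).
\end{equation}
Given any $v,w\in V$, this applies to $x=v+2tu$ and $y=w+tu$ for all large $t$. By (\ref{poly}) both sides are polynomials in $t\in\R$, so they also agree at $t=0$. Hence (\ref{par}) holds for all $x,y\in V$.

It remains to polarize, as in \cite{JvN}. Since $Q(sv)=s^2Q(v)$ for all real $s$, the function $B$ is symmetric, $B(0,w)=0$ and $B(v,v)=Q(v)$. Subtracting (\ref{par}) for the pair $(v-w,v')$ from (\ref{par}) for the pair $(v+w,v')$ gives
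\[
B(v+v',w)+B(v-v',w)=2B(v,w).
\]
Thus $B(\cdot,w)$ preserves midpoints and vanishes at $0$, so it is additive. Being continuous, it is linear.
\end{proof}

\section{Proof of Theorem \ref{main}}

Both implications use the fact that the set of squares in a spin factor $H\oplus\R u$ is the Lorentz cone
\begin{equation}\label{lorentz}
\{a+\alpha u\colon a\in H,\ \|a\|_2\leq\alpha\}.
\end{equation}
Indeed, $(a+\alpha u)^2=2\alpha a+(\|a\|_2^2+\alpha^2)u$ lies in this cone. Conversely, a nonzero element $b+\beta u$ of the cone is the square of $(2\alpha)^{-1}b+\alpha u$, where $2\alpha^2=\beta+(\beta^2-\|b\|_2^2)^{1/2}$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $g$ exists, and let $B$ be the form of Proposition \ref{form}. The subspace $H:=\{a\in V\colon B(a,u)=0\}$ is closed, and $V=H\oplus\R u$ because $B(u,u)=1$. By (\ref{poly}),
\[
2B(v,u)=m(v/u)+M(v/u)\mbox{\quad for all }v\in V.
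\]
Since $\|v\|_u=\max\{M(v/u),-m(v/u)\}$, each $a\in H$ satisfies
\[
M(a/u)=-m(a/u)=\|a\|_u,\mbox{\quad and hence\quad}-B(a,a)=\|a\|_u^2.
\]
So $(a\mid b):=-B(a,b)$ is an inner product on $H$ whose norm $\|\cdot\|_2$ is the restriction of $\|\cdot\|_u$. As $V$ is complete, $H$ is a Hilbert space, and $\dim H\geq 2$. For $v=a+\alpha u$ with $a\in H$ we have
\[
m(v/u)=\alpha-\|a\|_2\quad\mbox{and}\quad M(v/u)=\alpha+\|a\|_2.
\]
It follows that $\|v\|_u=\|a\|_2+|\alpha|$, and that $C=\{v\in V\colon m(v/u)\geq 0\}$ is the cone (\ref{lorentz}). Thus $(V,C,u)$ is a spin factor.

Conversely, let $(V,C,u)$ be a spin factor, and now put
\[
B(a+\alpha u,b+\beta u):=\alpha\beta-(a\mid b)\quad\mbox{and}\quad Q(v):=B(v,v).
\]
By (\ref{lorentz}), $Q(v)\geq 0$ if and only if $v\in C\cup-C$. By the Cauchy--Schwarz inequality, $B(v,x)>0$ for $v\in C\setminus\{0\}$ and $x\in C^\circ$. The map
\[
g(x):=\frac{x}{Q(x)}
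\]
is an antihomogeneous involution of $C^\circ$. If $x\leq y$ in $C^\circ$, then $w:=g(x)-g(y)$ satisfies
\[
Q(w)=\frac{Q(y-x)}{Q(x)Q(y)}\geq 0
\quad\mbox{and}\quad
B(w,y)=\frac{B(y-x,x)}{Q(x)}\geq 0.
\]
The first inequality places $w$ in $C\cup-C$, and the second excludes the nonzero elements of $-C$. Hence $g(y)\leq g(x)$. As $g$ is an involution, $g(y)\leq g(x)$ in turn implies $x\leq y$, so $g$ is an order-antimorphism.
\end{proof}

\begin{remark}
Strict convexity was used only in Lemma \ref{segments}, and completeness of $V$ only to see that $H$ is complete. Without completeness the same proof shows that, for strictly convex $C$, the map $g$ exists if and only if $C$ is the cone (\ref{lorentz}) over an inner product space.
\end{remark}

\end{document}
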